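\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\p{\partial}
\def\R{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Sharp Asymptotic Stability of the Blasius Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Blasius profile $\bar u$ attracts solutions $u$ of the steady Prandtl equation with constant outer flow. Serrin proved the convergence, and Iyer and Wang--Zhang obtained rates close to $(x+1)^{-1/2}$. Jia, Lei and Yuan established the optimal rate $(x+1)^{-1}$ for small localized perturbations, and for data $0\le u_0\le 1$ with $1-u_0=O(y^{-4})$, by iterating weighted energy estimates.

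We give a short elementary proof of both of their theorems. It yields the stronger bound $|u-\bar u|\lesssim (x+1)^{-1}\bar u$ for every Oleinik datum with $\int_0^\infty y|1-u_0|\,dy<\infty$. After two integrations in the von Mises variable, the generators of scaling and of translation in $x$ solve the same linear equation. Comparing them by the maximum principle shows that, at each $x$, the solution satisfies the Blasius ODE with a relative error $O((x+1)^{-1})$. A stability lemma for this ODE finishes the proof.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the downstream behavior of solutions to the steady Prandtl system with constant pressure and unit outer speed:
\begin{equation}\label{prandtl}
\begin{cases}
uu_x+vu_y-u_{yy}=0,\quad u_x+v_y=0,\qquad (x,y)\in\R^+\times\R^+;\\
u(0,y)=u_0(y),\quad [u,v]|_{y=0}=0,\quad \lim_{y\to\infty}u(x,y)=1.
\end{cases}
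\end{equation}

\subsection{Physical Background}
System \eqref{prandtl} goes back to Prandtl \cite{Prandtl}. It models the thin layer in which a uniform stream of small viscosity is brought to rest along a flat plate. Here $x$ is the distance along the plate, $y$ is the rescaled distance from it, and $[u,v]$ is the velocity. The variable $x$ acts as time, and one asks how fast the layer forgets the inflow profile $u_0$.

\subsection{Solutions of Prandtl's Equations}
We work with the classical solutions constructed by Oleinik; see \cite[Section 2.1]{OS}.

\begin{theorem}[\bf Oleinik]\label{oleinik}
Let $u_0\in C^{2,\alpha}([0,\infty))$ for some $\alpha\in(0,1)$, and suppose that
\begin{gather*}
u_0(0)=0,\quad u_0'(0)>0,\quad u_0''(y)=O(y^2)\ \text{as } y\to0,\\
u_0(y)>0\ \text{for } y>0,\quad \lim_{y\to\infty}u_0(y)=1.
\end{gather*}
Then \eqref{prandtl} has a unique global classical solution $[u,v]$ with the following properties. The function $u$ is continuous on the closed quadrant and positive for $y>0$. In the open quadrant, $u$ is $C^1$ and $v,u_{yy}$ are continuous. On each strip $[0,T]\times\R^+$, the functions $u,u_y,u_{yy}$ are bounded and $u_x,v,v_y$ are locally bounded.
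\end{theorem}

The von Mises coordinates are
\begin{equation}\label{von}
X=x,\qquad \psi=\int_0^y u(x,s)\,ds.
\end{equation}
This change of variables is a homeomorphism of the closed quadrant and a $C^1$ diffeomorphism of its interior. We write $u(X,\psi)$ for $u$ in the new coordinates and put $w=u^2$. Since $\p_x=\p_X-v\p_\psi$ and $\p_y=u\p_\psi$, we have
\begin{equation}\label{derivs}
w_X=2u_{yy},\qquad w_\psi=2u_y,\qquad w_{\psi\psi}=\frac{2u_{yy}}{u}.
\end{equation}
Thus $w$ is a classical solution of
\begin{equation}\label{weq}
\mathcal Lw=0,\qquad w(X,0)=0,\qquad\text{where}\quad \mathcal L:=\p_X-u\,\p_\psi^2 .
\end{equation}
Equivalently, $u$ solves the porous medium equation $u_X=\frac12(u^2)_{\psi\psi}$.

Let $f$ be the solution of the Blasius problem \cite{Blasius,Weyl}
\begin{equation}\label{ode}
f'''+\tfrac12ff''=0,\qquad f(0)=f'(0)=0,\qquad f'(\infty)=1.
\end{equation}
The Blasius profile $\bar u$ is the self-similar solution of \eqref{prandtl} given by
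\[
\bar u(x,y)=f'(\eta),\qquad \eta=\frac{y}{\sqrt{x+1}}.
\]
Its stream function is $\sqrt{x+1}\,f(\eta)$, so in its own von Mises coordinates it reads
\begin{equation}\label{ubar}
\bar u(X,\psi)=U(\zeta),\qquad \zeta=\frac{\psi}{\sqrt{X+1}},\qquad U:=f'\circ f^{-1}.
\end{equation}

\subsection{Results in Existing Literature}
Serrin \cite{Serrin} showed that $\|u-\bar u\|_{L^\infty_y}\to0$ as $x\to\infty$. Rates slightly weaker than $(x+1)^{-1/2}$ were obtained by Iyer \cite{Iyer} for small localized perturbations of $\bar u_0:=\bar u(0,\cdot)$, and by Wang and Zhang \cite{WZ} for large data with a sufficiently fast Gaussian tail. The optimal rate is due to Jia, Lei and Yuan \cite[Theorems 1.7 and 1.11]{JLY}.

\begin{theorem}[\bf Jia--Lei--Yuan]\label{jly}
Let $u_0$ be as in Theorem \ref{oleinik}, and assume one of the following:
\begin{itemize}
\item[(i)] $(1+y)(u_0-\bar u_0)\in L^1(\R^+)$ and $\sum_{j\le2}\|(1+y)\p_y^j(u_0-\bar u_0)\|_{L^2}\le\kappa\ll1$;
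\item[(ii)] $0\le u_0\le1$ and $|1-u_0(y)|\le C(1+y^4)^{-1}$ for some $C$.
\end{itemize}
Then, for all $X,x>0$,
\[
\|u(X,\cdot)-\bar u(X,\cdot)\|_{L^\infty_\psi}\lesssim (X+1)^{-1},\qquad
\|u(x,\cdot)-\bar u(x,\cdot)\|_{L^\infty_y}\lesssim (x+1)^{-1}.
\]
\end{theorem}

Their proof of case (i) starts from a low regularity version of Iyer's energy estimates. It then combines a weighted $L^1$ bound, Nash-type inequalities, an iteration on the decay rate, and an $L^4$ estimate for the derivative. Case (ii) is deduced by using rescaled solutions from case (i) as barriers.

Gao and Zhao \cite{GZ} later obtained the same rate by the maximum principle, with barriers built from the principal eigenfunction of the linearized operator. They assume $|1-u_0|\lesssim e^{-\varepsilon y^2}$, which excludes the algebraic tails allowed in Theorem \ref{jly}. Under further hypotheses they also prove sharp estimates for higher derivatives, which we do not consider.

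\subsection{Main Results}
We prove the following theorem, which contains both cases of Theorem \ref{jly}.

\begin{theorem}\label{main}
Let $u_0$ be as in Theorem \ref{oleinik}, and assume that
\begin{equation}\label{moment}
\int_0^\infty y\,|1-u_0(y)|\,dy<\infty .
\end{equation}
Then, for all $X,\psi\ge0$ and all $x,y\ge0$,
\begin{align}
|u(X,\psi)-\bar u(X,\psi)|&\le \frac{C}{X+1}\,\bar u(X,\psi),\label{mainvon}\\
|u(x,y)-\bar u(x,y)|&\le \frac{C}{x+1}\,\bar u(x,y).\label{mainphys}
\end{align}
The constant $C$ depends only on a number $\Lambda\ge1$ such that
\begin{equation}\label{Lambda}
\Lambda^{-1}\min\{y,1\}\le u_0(y)\le\Lambda\min\{y,1\},\qquad \int_0^\infty y\,|1-u_0|\,dy\le\Lambda .
\end{equation}
\end{theorem}

\begin{remark}
Such a $\Lambda$ exists because $u_0$ is continuous and positive on $(0,\infty)$, with $u_0(0)=0$, $u_0'(0)>0$ and $u_0(\infty)=1$. The profile $\bar u_0$ satisfies \eqref{moment} and $0\le\bar u\le1$; see Lemma \ref{blasius}. Hence each of (i) and (ii) implies \eqref{moment}, and Theorem \ref{jly} follows. The smallness in (i) and the condition $u_0\le1$ in (ii) are not needed.
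\end{remark}

The rate cannot be improved, as was observed in \cite[Example 1.10]{JLY}.

\begin{example}
For $A>0$, the function $u_A(x,y)=f'(y/\sqrt{x+A})$ solves \eqref{prandtl}, and its datum satisfies the hypotheses of Theorem \ref{main}. Along the curve $y=\sqrt{x+1}$,
\[
\lim_{x\to\infty}(x+1)(u_A-\bar u)=\tfrac12(1-A)f''(1),
\]
which is nonzero when $A\ne1$.
\end{example}

\subsection{Main Ideas}
The proofs described above study the evolution equation for $u^2-\bar u^2$. We instead show that $u$ is almost self-similar, and compare it with $\bar u$ only at a fixed value of $X$.

\medskip
\textit{(a) Comparing two symmetries.}
Integrating the porous medium equation twice gives a potential $P$ with
\[
P_{\psi\psi}=u,\qquad P_X=\tfrac12(P_{\psi\psi})^2 .
\]
The linearization of this equation at $P$ is exactly the operator $\mathcal L$ in \eqref{weq}. The equation is invariant under translation in $X$ and under $P\mapsto\lambda^{-2}P(\lambda^2X,\lambda\psi)$. These symmetries produce two solutions of $\mathcal LF=0$:
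\[
w=2P_X\qquad\text{and}\qquad Z=2P-\psi P_\psi-(X+1)w .
\]
The first is positive, and the second measures the failure of self-similarity. Condition \eqref{moment} gives $|Z|\le Kw$ at $X=0$, and the maximum principle preserves this inequality.

\medskip
\textit{(b) Reduction to an ODE.}
Dividing $|Z|\le Kw$ by $X+1$ gives
\[
\frac{2P-\psi P_\psi}{X+1}=(1+\varepsilon)(P_{\psi\psi})^2,\qquad|\varepsilon|\le\frac{K}{X+1}.
\]
No derivative in $X$ appears here. For $\varepsilon=0$ this is an integrated form of the Blasius equation. Two comparison arguments in one variable show that a relative error in this ODE causes a relative error of the same order in its solution.

\medskip
Several ingredients have a history in nonlinear diffusion. The equation for $P$ is the dual porous medium equation, studied by Bernis, Hulshof and V\'azquez \cite{BHV}. Combining a scaling symmetry with comparison to gain a factor $1/t$ is the idea behind the estimates of B\'enilan and Crandall \cite{BC}. Closest in spirit is the work of Kim and McCann \cite{KM}, who compared Newtonian potentials to obtain the rate $1/t$ in relative error for fast diffusion. The role of the first moment in the present problem was identified in \cite{JLY}. We use no result from these papers. Apart from Theorem \ref{oleinik} and the solvability of \eqref{ode}, the proof is self-contained.

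\subsection{Structure of the Paper}
Section \ref{prelim} collects elementary facts about the Blasius profile and the operator $\mathcal L$. Step (a) is carried out in Section \ref{selfsim} and step (b) in Section \ref{stability}. Theorem \ref{main} is proved in Section \ref{proofmain}.

\medskip
\textit{Notations.} From now on $u_0$ satisfies the hypotheses of Theorem \ref{main}. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\Lambda$, and $A\sim B$ if $A\lesssim B\lesssim A$. We set $W=U^2$. For a continuous function $g$ on $[0,\infty)$ with $\int_0^\infty(1+s)|g(s)|\,ds<\infty$, we define
\[
\mathcal Kg(r)=\int_0^\infty\min\{r,s\}\,g(s)\,ds .
\]
Then $(\mathcal Kg)'(r)=\int_r^\infty g$ and $(\mathcal Kg)''=-g$. Since $\min\{r,s\}\le(1+s)\min\{r,1\}$,
\begin{equation}\label{Kbound}
|\mathcal Kg(r)|+r\,|(\mathcal Kg)'(r)|\le2\min\{r,1\}\int_0^\infty(1+s)|g(s)|\,ds .
\end{equation}

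\section{Preliminary}\label{prelim}
The first lemma gives the integrated form of the Blasius equation.

\begin{lemma}\label{blasius}
The functions $f'$ and $W$ are increasing and concave on $[0,\infty)$, vanish at $0$, and tend to $1$. Moreover,
\begin{equation}\label{Wprop}
W(\zeta)\sim\min\{\zeta,1\},\qquad \zeta W'(\zeta)\le W(\zeta).
\end{equation}
The function $q:=\mathcal K(1-U)$ is well defined and bounded, and
\begin{equation}\label{qeq}
q(0)=0,\qquad q''=U-1,\qquad 2q-\zeta q'=W .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ode}, $f''(\eta)=f''(0)\exp(-\frac12\int_0^\eta f)$, and $f'(\infty)=1$ forces $f''(0)>0$. Hence $f''>0$, $f\ge0$ and $f'''\le0$. Since $f(\eta)/\eta\to1$, both $f''$ and $1-f'$ have Gaussian decay. For $\zeta=f(\eta)>0$ we compute
\begin{equation}\label{Wpp}
W'(\zeta)=2f''(\eta)>0,\qquad W''(\zeta)=-\frac{ff''}{f'}(\eta)=-\zeta U'(\zeta)\le0 .
\end{equation}
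So $W$ is increasing and concave, with $W(0)=0$, $W'(0)=2f''(0)$ and $W(\infty)=1$. This gives \eqref{Wprop}.

The decay of $1-f'$ shows that $\int_0^\infty(1+\zeta)(1-U)\,d\zeta<\infty$. Thus $q$ is defined, and $q$ and $\zeta q'$ are bounded by \eqref{Kbound}. By \eqref{Wpp},
\[
(2q-\zeta q')''=-\zeta U'=W''\qquad\text{for }\zeta>0 .
\]
Therefore $2q-\zeta q'-W$ is affine. It is bounded and vanishes at $0$, so it is zero.
\end{proof}

Next we recall the maximum principle for $\mathcal L$. No lower bound on the coefficient $u$ is required.

\begin{lemma}\label{mp}
Let $F$ be continuous on the closed quadrant, with $F/(1+\psi)$ bounded on each strip $0\le X\le T$. Suppose that $F$ is a classical solution of $\mathcal LF=0$ for $X,\psi>0$, and that $F\le0$ on $\{X=0\}\cup\{\psi=0\}$. Then $F\le0$ everywhere.
\end{lemma}

\begin{proof}
Fix $T,\mu>0$ and let $N$ be the supremum of $u$ over the strip $0\le X\le T$. The function $F_\mu=F-\mu\big(\psi^2+(2N+1)X\big)$ satisfies $\mathcal LF_\mu\le-\mu$ in the strip, and is negative there for large $\psi$. If $F_\mu$ were positive somewhere in the strip, it would attain its maximum at a point with $0<X\le T$ and $\psi>0$. At that point $\mathcal LF_\mu\ge0$, a contradiction. Now let $\mu\to0$.
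\end{proof}

Finally, we transfer the hypotheses to the von Mises coordinates.

\begin{lemma}\label{data}
In the von Mises coordinates,
\begin{equation}\label{datavon}
w(0,\psi)\sim\min\{\psi,1\},\qquad\int_0^\infty(1+\psi)\,|1-u(0,\psi)|\,d\psi\lesssim1,
\end{equation}
and for all $X,\psi\ge0$,
\begin{equation}\label{upper}
u(X,\psi)\le\Lambda,\qquad w(X,\psi)\lesssim\min\{\psi,1\}.
\end{equation}
\end{lemma}

\begin{proof}
At $x=0$, \eqref{Lambda} gives $\psi\sim\min\{y^2,y\}$. Hence $u_0^2\sim\min\{y^2,1\}\sim\min\{\psi,1\}$. The integral bound follows from \eqref{Lambda}, since $\psi\le\Lambda y$ and $d\psi=u_0\,dy\le\Lambda\,dy$. For \eqref{upper}, apply Lemma \ref{mp} to $w-\Lambda^2$ and to $w-C\psi$, where $C\lesssim1$ is such that $w(0,\psi)\le C\psi$.
\end{proof}

\section{Approximate Self-Similarity}\label{selfsim}
It is convenient to remove the quadratic part of the potential $P$ and work with $Q=P-\psi^2/2$. We define it by integrating in $X$, so that no spatial decay has to be propagated:
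\begin{equation}\label{Qdef}
Q(X,\psi)=Q_0(\psi)+\frac12\int_0^Xw(\tau,\psi)\,d\tau,\qquad Q_0=\mathcal K\big(1-u(0,\cdot)\big).
\end{equation}

\begin{proposition}\label{key}
For every $X\ge0$, the function $Q(X,\cdot)$ is bounded and belongs to $C^2([0,\infty))$, with $Q(X,0)=0$ and $Q_{\psi\psi}=u-1$. There is a constant $K\ge1$, depending only on $\Lambda$, such that
\begin{equation}\label{keyineq}
\big|2Q-\psi Q_\psi-(X+1)w\big|\le Kw\qquad\text{for all }X,\psi\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1. The potential.}
By \eqref{derivs} and Theorem \ref{oleinik}, $w_\psi$ is bounded on each strip $0<X\le T$. So is $w_{\psi\psi}$ when $\psi$ stays in a compact subset of $(0,\infty)$. We may therefore differentiate \eqref{Qdef} twice under the integral sign. Using $\frac12w_{\psi\psi}=u_X$, we obtain for $\psi>0$
\begin{align*}
Q_\psi&=Q_0'+\frac12\int_0^Xw_\psi(\tau,\psi)\,d\tau,\\
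Q_{\psi\psi}&=u(0,\psi)-1+\int_0^Xu_X(\tau,\psi)\,d\tau=u-1 .
\end{align*}
As $u$ is continuous up to $\psi=0$, it follows that $Q(X,\cdot)\in C^2([0,\infty))$. By \eqref{datavon}, $Q_0$ and $Q_0'$ are bounded, so $Q$ and $Q_\psi$ are bounded on each strip. Hence
\[
H:=2Q-\psi Q_\psi
\]
is continuous on the closed quadrant, vanishes at $\psi=0$, and is $O(1+\psi)$ on each strip.

\medskip
\textit{Step 2. Comparison with $w$.}
For $X,\psi>0$, the identities $Q_X=w/2$ and $Q_{\psi\psi}=u-1$ give
\[
H_X=w-\psi uu_\psi,\qquad H_\psi=Q_\psi-\psi(u-1),\qquad H_{\psi\psi}=-\psi u_\psi .
\]
Thus $\mathcal LH=w$. Since $\mathcal Lw=0$, the function $Z=H-(X+1)w$ satisfies
\[
\mathcal LZ=0,\qquad Z(X,0)=0 .
\]
At $X=0$, \eqref{Kbound} and \eqref{datavon} yield $|H|\lesssim\min\{\psi,1\}\lesssim w$. So $|Z|\le Kw$ at $X=0$ for some $1\le K\lesssim1$. Lemma \ref{mp}, applied to $\pm Z-Kw$, gives \eqref{keyineq}.
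\end{proof}

\section{Stability of the Blasius Equation}\label{stability}
We now show that an approximate solution of \eqref{qeq} is close to the exact one. This section involves only functions of the single variable $\zeta$.

\begin{proposition}\label{odeprop}
Let $0<\delta\le\frac12$, and let $p\in C^2([0,\infty))$ be bounded, with $p(0)=0$. Suppose that $V:=1+p''$ satisfies
\[
0<V\le\Lambda,\qquad|2p-\zeta p'-V^2|\le\delta V^2\qquad\text{for }\zeta>0 .
\]
Then $|V-U|\lesssim\delta U$.
\end{proposition}

\begin{proof}
Write $2p-\zeta p'=(1+\varepsilon)V^2$, where $|\varepsilon(\zeta)|\le\delta$. The function $G=p-q$ is bounded, with $G(0)=0$ and $G''=V-U$. Subtracting \eqref{qeq} gives
\begin{equation}\label{diff}
2G-\zeta G'=(1+\varepsilon)(V^2-W)+\varepsilon W .
\end{equation}
Since $V^2-W=(V+U)G''$, this is the linear equation
\begin{equation}\label{Geq}
aG''+\zeta G'-2G=-\varepsilon W,\qquad a:=(1+\varepsilon)(V+U)\in[0,3\Lambda].
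\end{equation}
We use it only pointwise, so the regularity of $a$ and $\varepsilon$ plays no role.

\medskip
\textit{Step 1. We show that $|G|\le\delta W$.}
Fix a sign and $\mu>0$. The function $\pm G-\delta W-\mu\zeta$ vanishes at $0$ and tends to $-\infty$. If it is positive somewhere, it has a positive maximum at some $\zeta>0$. At that point,
\[
\pm G>\delta W+\mu\zeta,\qquad\pm G'=\delta W'+\mu,\qquad\pm G''\le\delta W''\le0 .
\]
Using $a\ge0$ and \eqref{Wprop}, we get
\[
\pm(aG''+\zeta G'-2G)<\delta(\zeta W'-2W)-\mu\zeta\le-\delta W,
\]
which contradicts \eqref{Geq}. Letting $\mu\to0$ proves the claim.

\medskip
\textit{Step 2. We show that $\zeta|G'|\lesssim\delta W$.}
Step 1 and \eqref{Geq} give
\begin{equation}\label{first}
|G'(0)|\le\delta W'(0),\qquad|aG''+\zeta G'|\le3\delta W .
\end{equation}
Let $B(\zeta)=M\delta\,(6\Lambda+\zeta^2)^{-1/2}$. By \eqref{Wprop}, we have $\zeta(6\Lambda+\zeta^2)^{-1/2}\sim W$. We can therefore fix $M\lesssim1$ so that
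\[
B(0)>\delta W'(0),\qquad6\delta W<\zeta B\lesssim\delta W\quad\text{for }\zeta>0 .
\]
Since $a\le3\Lambda$, for $\zeta>0$ we have
\[
aB'+\zeta B=\zeta B\Big(1-\frac{a}{6\Lambda+\zeta^2}\Big)\ge\frac12\zeta B>3\delta W .
\]
Now $|G'(0)|<B(0)$. Suppose that $\pm G'$ reaches $B$, and consider the first $\zeta>0$ at which it does. There $\pm G'=B$ and $\pm G''\ge B'$, so
\[
\pm(aG''+\zeta G')\ge aB'+\zeta B>3\delta W,
\]
contrary to \eqref{first}. Hence $|G'|<B$ on $[0,\infty)$, and the claim follows.

\medskip
Inserting the two bounds into \eqref{diff} and using $1+\varepsilon\ge\frac12$, we obtain $|V^2-U^2|\lesssim\delta U^2$. Dividing by $V+U\ge U$ completes the proof.
\end{proof}

\section{Proof of Main Results}\label{proofmain}

\subsection{Sharp Convergence Rate in von Mises Coordinates}
\begin{proof}[Proof of \eqref{mainvon}]
Fix $X\ge0$ and put $t=X+1$. Let $K$ be the constant in Proposition \ref{key}.

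If $t\ge2K$, define
\[
p(\zeta)=t^{-1}Q(X,\sqrt t\,\zeta),\qquad V(\zeta)=u(X,\sqrt t\,\zeta),\qquad\delta=K/t\le\tfrac12 .
\]
By Proposition \ref{key}, $p$ is bounded and $C^2$, with $p(0)=0$ and $1+p''=V$. Dividing \eqref{keyineq} by $t$ gives $|2p-\zeta p'-V^2|\le\delta V^2$. Also $0<V\le\Lambda$ for $\zeta>0$, by \eqref{upper}. Proposition \ref{odeprop} now yields $|V-U|\lesssim U/t$, which is \eqref{mainvon}.

If $t<2K$, then \eqref{upper} and \eqref{Wprop} give $w\lesssim\min\{\psi,1\}\lesssim W(\psi/\sqrt t)=\bar u^2$. Hence $|u-\bar u|\lesssim\bar u\lesssim\bar u/t$.
\end{proof}

\subsection{Sharp Convergence Rate in Physical Coordinates}
Because \eqref{mainvon} bounds the relative error, it also controls the change of variables \eqref{von}.

\begin{proof}[Proof of \eqref{mainphys}]
Fix $x\ge0$. Put $t=x+1$ and $\gamma=C/t$, where $C$ is the constant in \eqref{mainvon}. For $y=\sqrt t\,\eta$, define $\sigma(\eta)\ge0$ by
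\[
f\big(\sigma(\eta)\big)=\frac1{\sqrt t}\int_0^{\sqrt t\,\eta}u(x,s)\,ds=\frac{\psi}{\sqrt t}.
\]
The function $\sigma$ is continuous, $\sigma(0)=0$, and $\sigma$ is $C^1$ for $\eta>0$. Differentiating its definition and recalling \eqref{ubar}, we find
\[
u(x,y)=f'(\sigma)\,\sigma',\qquad\bar u(X,\psi)=f'(\sigma).
\]
Thus \eqref{mainvon} says that $|\sigma'-1|\le\gamma$, and so $|\sigma-\eta|\le\gamma\eta$. Since $f'$ is increasing and concave with $f'(0)=0$, the value $f'(\sigma)$ lies between $f'(\eta)$ and $(\sigma/\eta)f'(\eta)$. Hence $|f'(\sigma)-f'(\eta)|\le\gamma f'(\eta)$, and
\begin{align*}
|u(x,y)-\bar u(x,y)|&\le|\sigma'-1|\,f'(\sigma)+|f'(\sigma)-f'(\eta)|\\
&\le\gamma(2+\gamma)f'(\eta)\le\frac{C(2+C)}{x+1}\,\bar u(x,y)
\end{align*}
for $y>0$. At $y=0$ both sides vanish. This proves \eqref{mainphys} and completes the proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}
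\bibitem{BC} Ph. B\'enilan and M. G. Crandall. Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem{BHV} F. Bernis, J. Hulshof and J. L. V\'azquez. A very singular solution for the dual porous medium equation and the asymptotic behaviour of general solutions. \emph{J. Reine Angew. Math.} 435 (1993), 1--31.

\bibitem{Blasius} H. Blasius. Grenzschichten in Fl\"ussigkeiten mit kleiner Reibung. \emph{Z. Math. Phys.} 56 (1908), 1--37.

\bibitem{GZ} C. Gao and C. Zhao. Sharp asymptotic behavior of the steady pressure-free Prandtl system. arXiv:2504.11870, 2025.

\bibitem{Iyer} S. Iyer. On global-in-$x$ stability of Blasius profiles. \emph{Arch. Ration. Mech. Anal.} 237 (2020), 951--998.

\bibitem{JLY} H. Jia, Z. Lei and C. Yuan. Sharp asymptotic stability of Blasius profile in the steady Prandtl equation. arXiv:2408.13747, 2024.

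\bibitem{KM} Y. J. Kim and R. J. McCann. Potential theory and optimal convergence rates in fast nonlinear diffusion. \emph{J. Math. Pures Appl.} 86 (2006), 42--67.

\bibitem{OS} O. A. Oleinik and V. N. Samokhin. \emph{Mathematical Models in Boundary Layer Theory}. Chapman \& Hall/CRC, Boca Raton, 1999.

\bibitem{Prandtl} L. Prandtl. \"Uber Fl\"ussigkeitsbewegung bei sehr kleiner Reibung. In \emph{Verhandlungen des III. Internationalen Mathematiker-Kongresses} (Heidelberg, 1904), 484--491.

\bibitem{Serrin} J. Serrin. Asymptotic behaviour of velocity profiles in the Prandtl boundary layer theory. \emph{Proc. Roy. Soc. London Ser. A} 299 (1967), 491--507.

\bibitem{WZ} Y. Wang and Z. Zhang. Asymptotic behavior of the steady Prandtl equation. \emph{Math. Ann.} 387 (2023); arXiv:2109.02848.

\bibitem{Weyl} H. Weyl. On the differential equations of the simplest boundary-layer problems. \emph{Ann. of Math.} 43 (1942), 381--407.
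\end{thebibliography}

\end{document}
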